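\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmone}{Theorem~\ref{thm:intervals}}
\newtheorem*{thmtwo}{Theorem~\ref{thm:definability}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\Cantor}{2^{\mathbb{N}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lew}{\le_{\mathrm{W}}}
\newcommand{\ltw}{<_{\mathrm{W}}}
\newcommand{\nlew}{\not\le_{\mathrm{W}}}
\newcommand{\eqw}{\equiv_{\mathrm{W}}}
\newcommand{\lem}{\le_{\mathrm{M}}}
\newcommand{\nlem}{\not\le_{\mathrm{M}}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\nleT}{\not\le_{\mathrm{T}}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\pair}[1]{\langle #1\rangle}

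\title{Intervals and definability in the Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every interval in the Weihrauch degrees is either a finite Boolean algebra of an explicitly given form or contains a copy of the power set of the continuum. In the second case it also contains a copy of the whole Weihrauch order. The known characterization of minimal covers is the case of two elements. Using the recently proved rigidity of the Turing degrees, we also show that the Medvedev lattice is rigid and that every relation on the degrees below $\id$ that is definable in third-order arithmetic is first-order definable. With the parallel product added to the language, rigidity and definability extend to all Weihrauch degrees.
\end{abstract}

\maketitle

\section{Introduction}

For elements $\mathbf{b}\le\mathbf{a}$ of a partial order, the \emph{interval} $[\mathbf{b},\mathbf{a}]$ consists of all $\mathbf{c}$ with $\mathbf{b}\le\mathbf{c}\le\mathbf{a}$. It has two elements exactly when $\mathbf{a}$ is a \emph{minimal cover} of $\mathbf{b}$. The cover is \emph{strong} if, in addition, $\mathbf{a}$ is the only element that is below $\mathbf{a}$ and not below $\mathbf{b}$.

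Lempp, Miller, Pauly, Soskova, and Valenti \cite{LMPSV} characterized both kinds of cover in the Weihrauch degrees, and deduced that the degree of the identity is first-order definable. This raises two questions: what do the other intervals look like, and what else can be defined? On the first, Lempp, Marcone, and Valenti \cite{LMV} showed that an interval is either finite or uncountable. Here we describe all finite intervals, and we determine the cardinality and the suborders of all infinite ones. We answer the second question completely for the degrees below the identity, and for all degrees once the parallel product is available.

\subsection{Background}

We refer to \cite{BGP} for Weihrauch reducibility and to \cite{Sorbi} for Medvedev reducibility. We write $\cc$ for $2^{\aleph_0}$ and call the elements of $\Baire$ reals. An \emph{embedding} of partial orders is a map that preserves and reflects the order. An assertion such as $\Phi(x)\in A$ includes the claim that $\Phi(x)$ is defined.

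A \emph{problem} is a partial multi-valued function on $\Baire$. Fix a list $(\Phi_e,\Psi_e)_{e\in\N}$ of all pairs of computable functionals. We say that pair $e$ \emph{solves $A$ at $x$ using $g$} if
\[ \Phi_e(x)\in\dom(g)\quad\text{and}\quad \Psi_e(x,q)\in A\ \text{ for all } q\in g(\Phi_e(x)). \]
Then $f\lew g$ means that a single pair solves $f(p)$ at $p$ using $g$, for all $p\in\dom(f)$. The resulting degrees form a distributive lattice $\W$. An instance of the join $f\sqcup g$ is an instance of one of the two problems, together with a bit saying which. An instance of the meet $f\sqcap g$ is a pair of instances, and one must solve either of them and say which. The \emph{parallel product} $f\times g$ also takes a pair of instances, and asks for a solution to each. The \emph{compositional product} $f\star g$ is the greatest degree of a composition $f'\circ g'$ with $f'\lew f$ and $g'\lew g$ \cite{BP}.

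For \emph{mass problems} $A,B\subseteq\Baire$, we write $A\lem B$ if some computable functional maps $B$ into $A$. The Medvedev degrees form a lattice $\M$, with join $A\vee B=\{\pair{a,b}: a\in A,\ b\in B\}$ and meet $A\wedge B=0\cat A\cup 1\cat B$. The degrees of singletons form a copy of the Turing degrees, which is first-order definable in $\M$ by Dyment \cite{Dyment}.

Let $\id_A$ be the restriction of the identity $\id$ to $A$, and write $\id_p$ for $\id_{\{p\}}$. For $A\neq\emptyset$, let $c_A$ be the problem whose only instance is $0^\N$ and whose set of solutions is $A$. Finally, put
\[ S_p:=\{\pair{p,r}: r\nleT p\}. \]
This set represents the immediate successor of $\{p\}$ in $\M$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] $\id_A\lew h$ iff $\dom(h)\lem A$, and $h\sqcap\id\eqw\id_{\dom(h)}$. Thus $A\mapsto\id_A$ induces an order-reversing isomorphism from $\M$ onto the cone below $\id$ (see \cite{HP,LMPSV}).
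\item[(F2)] If $g\ltw\id_p$, then $g\lew\id_{S_p}\ltw\id_p$.
\item[(F3)] If $g$ has one instance and $g\lew h_0\sqcup h_1$, then $g\lew h_0$ or $g\lew h_1$. A problem with finite domain is equivalent to the join of its restrictions to single instances.
\item[(F4)] If $q\nleT p$, then $\{r: q\leT p\oplus r\}$ is meager.
\item[(F5)] For every $p$ there is a perfect set $T$ such that $t'\nleT p\oplus t$ for all distinct $t,t'\in T$. For computable $p$, it can be taken to be the set of paths through an arithmetical tree.
\end{enumerate}

Our starting point is the following theorem. Here $\chi_D$ is the characteristic function of $D\subseteq\N$, viewed as a problem. Our proofs use only its last two items.

\begin{theorem}[Lempp, Miller, Pauly, Soskova, and Valenti \cite{LMPSV}]\label{thm:source}\leavevmode
\begin{enumerate}
\item $f$ is a minimal cover of $h$ iff $f\eqw h\sqcup\id_p$ for some $p$ with $\dom(h)\nlem\{p\}$ and $\dom(h)\lem S_p$.
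\item $f$ is a strong minimal cover of $h$ iff $f\eqw\id_p$ and $h\eqw\id_{S_p}$ for some $p$.
\item The degree of $\id$ is first-order definable in $(\W,\lew)$.
\item If $g\nlew h$, then $g\sqcap\chi_D\lew h$ for at most countably many $D$.
\end{enumerate}
\end{theorem}

Terwijn \cite{Terwijn} gave a dichotomy for the Medvedev lattice: an interval is a finite Boolean algebra or contains an antichain of size $2^\cc$. (The arXiv version of his paper includes an erratum; we do not rely on his results.) By (F1), this concerns the Weihrauch intervals below $\id$. His large antichains come from attaching Turing independent reals to all instances. That device is not sufficient in $\W$, where a noncomputable problem can become computable as soon as any noncomputable real is attached to its instances.

Throughout, definability is without parameters. We call a relation on degrees \emph{second-order} or \emph{third-order definable} if the corresponding relation on representatives is definable in the full standard model of arithmetic of that order. Slaman and Woodin proved that the Turing degrees are rigid if and only if they are biinterpretable with second-order arithmetic \cite[Theorem 7.5.3]{SW}; see also \cite{Slaman}. Rigidity has now been proved in the preprint \cite{OpenAI}. We need the following consequence of biinterpretability.

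\begin{theorem}[Slaman and Woodin \cite{SW}; OpenAI \cite{OpenAI}]\label{thm:turing}
Every second-order definable relation on the Turing degrees is first-order definable in the partial order of the Turing degrees.
\end{theorem}

\subsection{Our main theorems}

The first main theorem extends Theorem~\ref{thm:source}(1), which is the case $n=1$, to all intervals.

\begin{theorem}\label{thm:intervals}
Let $h\lew f$. The following are equivalent:
\begin{enumerate}
\item The interval $[h,f]$ is finite.
\item The partial order $(\Pow(\cc),\subseteq)$ does not embed into $[h,f]$.
\item $f\eqw h\sqcup\id_{p_1}\sqcup\dots\sqcup\id_{p_n}$ for some $n\ge0$ and pairwise Turing incomparable $p_1,\dots,p_n$ with $\dom(h)\nlem\{p_i\}$ and $\dom(h)\lem S_{p_i}$ for all $i$.
\end{enumerate}
If (3) holds, then $[h,f]$ is the Boolean algebra with $n$ atoms.
\end{theorem}

Since there are only $2^\cc$ problems, an infinite interval has exactly $2^\cc$ elements. It also has an antichain of that size, because $\Pow(\cc)$ does. This sharpens the uncountability result of \cite{LMV}.

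The partial order in (2) is the best possible, as the next corollary shows. For chains in $\M$, the comparison with $\Pow(\cc)$ is due to Terwijn \cite{Terwijn} and Shafer \cite[Theorem 4.3.1]{ShaferThesis}; see also \cite{LMV}.

\begin{corollary}\label{cor:universal}
Let $[h,f]$ be infinite. A partial order embeds into $[h,f]$ iff it embeds into $\W$ iff it embeds into $\Pow(\cc)$. In particular, $\W$ embeds into $[h,f]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:intervals}, it suffices to embed $\W$ into $\Pow(\cc)$. Let $\mathcal K$ be the set of problems with countable domain whose solution sets each omit at most one real. Then $|\mathcal K|=\cc$, and $g\mapsto\{k\in\mathcal K: k\lew g\}$ is monotone.

Suppose that $g\nlew g'$. For every $e$ there is $p_e\in\dom(g)$ such that pair $e$ does not solve $g(p_e)$ at $e\cat p_e$ using $g'$. If this failure is witnessed by an output $o_e\notin g(p_e)$ of $\Psi_e$, let $k(e\cat p_e):=\Baire\setminus\{o_e\}$. Otherwise let $k(e\cat p_e):=\Baire$. Then $k\in\mathcal K$, $k\lew g$, and $k\nlew g'$.
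\end{proof}

If $\id\lew h$, then $\dom(h)\lem\{p\}$ for every $p$, so (3) can hold only with $n=0$. The density of the cone above $\id$, proved in \cite{LMPSV}, therefore takes a much stronger form.

\begin{corollary}
If $\id\lew h\ltw f$, then $\W$ embeds into $[h,f]$.
\end{corollary}

We also obtain an extension of Theorem~\ref{thm:source}(2), which is the case of exactly one degree and $h\ltw f$.

\begin{corollary}
For all $f$ and $h$, the number of degrees that are below $f$ and not below $h$ is $0$, $1$, or $2^\cc$. It is $1$ iff $f\eqw\id_p$ for some $p$ with $\dom(h)\nlem\{p\}$ and $\dom(h)\lem S_p$.
\end{corollary}

\begin{proof}
If $f$ has the stated form, then the number is $1$ by (F1) and (F2). Conversely, suppose that the set $E$ of these degrees is nonempty and smaller than $2^\cc$. It contains every element of $[f\sqcap h,f]$ except the least, so this interval is finite and has more than one element. Theorem~\ref{thm:intervals} and (F1) give $p$ with $\id_p\lew f$, $\id_p\nlew h$, and $\id_{S_p}\lew h$.

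Now $[\id_p,f]\subseteq E$, so this interval is finite as well. If $\id_p\ltw f$, then the theorem gives $q$ with $p\nleT q$ and $\{p\}\lem S_q$, which contradicts (F4). Hence $f\eqw\id_p$.
\end{proof}

The second main theorem extends Theorem~\ref{thm:source}(3).

\begin{theorem}\label{thm:definability}\leavevmode
\begin{enumerate}
\item The first-order definable relations of $(\M,\lem)$ are exactly the third-order definable ones, and $(\M,\lem)$ is rigid. Hence every third-order definable relation on the degrees below $\id$ is first-order definable in $(\W,\lew)$, and every automorphism of $(\W,\lew)$ fixes each of these degrees.
\item The first-order definable relations of $(\W,\lew,\times)$ are exactly the third-order definable ones, and $(\W,\lew,\times)$ is rigid. The same holds with $\star$ in place of $\times$.
\end{enumerate}
\end{theorem}

It was known that the theories of $\M$ \cite{LNS,Shafer} and of $\W$ \cite{LMPSV} are computably isomorphic to third-order arithmetic. Those results interpret arithmetic in the degrees. What we add is a definable way back, from the code of a problem to its degree. In other words, the structures in Theorem~\ref{thm:definability} are biinterpretable with third-order arithmetic.

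Theorem~\ref{thm:turing} is used only to start this decoding. Without it, our argument still shows that an automorphism of $(\M,\lem)$ fixing every $\{p\}$, or of $(\W,\lew,\times)$ fixing every $\id_p$, is the identity. Theorem~\ref{thm:intervals} and its corollaries do not depend on Theorem~\ref{thm:turing} at all.

Pauly \cite{Pauly} asked which operations on $\W$ can be defined from others, and in particular whether parallelization and the jump can be defined from the rest of the algebraic structure. All the usual operations have third-order definitions, so we obtain the following answer. (The jump is not invariant under $\eqw$, so we use its invariant version.)

\begin{corollary}
Over $(\W,\lew)$, each of $\times$ and $\star$ is first-order definable from the other. Either of them suffices to define parallelization, the operation $f\mapsto(\id\times f)'$, and the degrees of $\mathsf{LPO}$, $\mathsf{C}_\N$, $\mathsf{WKL}$, and $\lim$.
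\end{corollary}

\section{Proof of the main theorems}

We often diagonalize by means of the following observation.
\begin{enumerate}
\item[($\dagger$)] If $f\nlew g$ and $\Gamma$ is a total computable functional, then for every $e$ there is $p\in\dom(f)$ such that pair $e$ does not solve $f(p)$ at $\Gamma(p)$ using $g$.
\end{enumerate}
Indeed, otherwise pair $e$ composed with $\Gamma$ would reduce $f$ to $g$.

\subsection{Intervals}

Say that $f$ is \emph{finite over} $h$ if $f\lew h\sqcup(f{\restriction}P)$ for some finite $P\subseteq\dom(f)$. This is the analogue of a condition that Sorbi and Terwijn used in $\M$ \cite{ST,Terwijn}. The next lemma is the main step.

\begin{lemma}\label{lem:embed}
If $f$ is not finite over $h$, then $\Pow(\cc)$ embeds into $[h,h\sqcup f]$.
\end{lemma}

\begin{proof}
We protect countably many instances of $f$ by passwords, as in the scrambling construction of \cite{LMPSV}. We then add instances in which any password is accepted, provided that a suitable real is supplied as well. Such instances lie arbitrarily close to the original ones, so a reduction cannot treat the two kinds separately.

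Write $[n,j,p,z]$ for the real $n\cat j\cat\pair{p,z}$. We will choose $p_n\in\dom(f)$ and $\xi(n)\in\N$ for all $n$. For $X\subseteq\Baire$, the problem $k_X$ has two kinds of instances:
\begin{itemize}
\item $[n,\xi(n),p_n,0^\N]$, for $n\in\N$;
\item $[n,j,p_n,0^l1\cat t]$, for $n,j,l\in\N$ and $t\in X$.
\end{itemize}
In both cases the set of solutions is $f(p_n)$. Clearly $k_X\lew f$, and $k_X\lew k_{X'}$ whenever $X\subseteq X'$.

At the start of stage $e$, we have chosen $p_n$ and $\xi(n)$ exactly for $n<N$, for some $N$. For $p\in\dom(f)$, put $x_p:=[N,0,p,0^\N]$.

\emph{Case 1: for some $p\in\dom(f)$, the computation $\Phi_e(x_p)$ outputs an initial segment that selects the second summand of a join and begins an instance $m\cat j\cat\cdots$ with $m\ge N$.} Let $p_N:=p$. Choose the remaining $p_n$ and $\xi(n)$ for $N\le n\le m$ in any way such that $\xi(m)\neq j$.

\emph{Case 2: otherwise.} Let $K$ be the problem with instances $[m,j,p_m,z]$, for $m<N$ and arbitrary $j$ and $z$, and with solution sets $f(p_m)$. It reduces to a finite restriction of $f$, so $f\nlew h\sqcup K$. By ($\dagger$), there is $p\in\dom(f)$ such that pair $e$ does not solve $f(p)$ at $x_p$ using $h\sqcup K$. Let $p_N:=p$ and $\xi(N):=0$.

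This ends the construction. Apply (F5) to $\bigoplus_n p_n$ to obtain a set $T$ of size $\cc$. We claim that
\[ k_{\{t\}}\nlew h\sqcup k_X\qquad\text{whenever } X\subseteq T\text{ and } t\in T\setminus X. \]
Suppose that pair $e$ is such a reduction, and consider stage $e$.

In Case 1, let $l$ be so large that $x:=[N,0,p_N,0^l1\cat t]$ agrees with $x_{p_N}$ on the use of the computation. Then $\Phi_e(x)$ gives an instance of $k_X$ that begins with $m\cat j$. As $j\neq\xi(m)$, this instance is of the second kind, so it computes some $t'\in X$. Thus $t'\leT p_N\oplus t$ with $t'\neq t$, contrary to the choice of $T$.

In Case 2, $x_{p_N}$ is an instance of $k_{\{t\}}$ of the first kind. Since Case 1 did not apply, $\Phi_e(x_{p_N})$ gives either an instance of $h$ or an instance of $k_X$ whose first entry is less than $N$. So it is an instance of $h\sqcup K$ with the same solutions. This contradicts the choice of $p_N$.

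By the claim, $X\mapsto h\sqcup k_X$ embeds $\Pow(T)$ into $[h,h\sqcup f]$.
\end{proof}

The next two lemmas deal with single instances. The second is a lemma of Sorbi and Terwijn \cite{ST}, translated by (F1).

\begin{lemma}\label{lem:single}
Suppose that $\dom(g)=\{p\}$, $g\nlew h$, and $g\nlew\id$. Then some $g'\lew g$ is not finite over $h$.
\end{lemma}

\begin{proof}
By (F3), $g\nlew h\sqcup\id_p$. Theorem~\ref{thm:source}(4) gives $D$ such that $g':=g\sqcap\chi_D$ does not reduce to $h\sqcup\id_p$. A finite restriction of $g'$ is computable, and its instances uniformly compute $p$, so it reduces to $\id_p$. Hence $g'$ is not finite over $h$.
\end{proof}

\begin{lemma}\label{lem:successor}
If $\id_{S_p}$ is finite over $h$, then $\id_{S_p}\lew h$.
\end{lemma}

\begin{proof}
Fix a reduction $\id_{S_p}\lew h\sqcup\id_P$ with $P\subseteq S_p$ finite. Suppose that it sends some $\pair{p,r}\in S_p$ to the second summand. Then it does the same for all $r'$ in a neighborhood of $r$. No element of $P$ is computable from $p$. So by (F4) we can choose such an $r'\nleT p$ for which $p\oplus r'$ computes no element of $P$, a contradiction. Thus the reduction uses only $h$.
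\end{proof}

These lemmas yield the first main theorem.

\begin{thmone}
Let $h\lew f$. The following are equivalent:
\begin{enumerate}
\item The interval $[h,f]$ is finite.
\item The partial order $(\Pow(\cc),\subseteq)$ does not embed into $[h,f]$.
\item $f\eqw h\sqcup\id_{p_1}\sqcup\dots\sqcup\id_{p_n}$ for some $n\ge0$ and pairwise Turing incomparable $p_1,\dots,p_n$ with $\dom(h)\nlem\{p_i\}$ and $\dom(h)\lem S_{p_i}$ for all $i$.
\end{enumerate}
If (3) holds, then $[h,f]$ is the Boolean algebra with $n$ atoms.
\end{thmone}

\begin{proof}
$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$: By Lemma~\ref{lem:embed}, every $g\lew f$ is finite over $h$. Choose $P=\{p_1,\dots,p_n\}\subseteq\dom(f)$ of least size with $f\lew h\sqcup(f{\restriction}P)$, and let $g_i:=f{\restriction}\{p_i\}$. Then $f\eqw h\sqcup g_1\sqcup\dots\sqcup g_n$. By minimality, $g_i\nlew h$ and $g_i\nlew g_j$ for $i\neq j$.

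Lemma~\ref{lem:single} shows that $g_i\lew\id$, so $g_i\eqw\id_{p_i}$. By (F1), the $p_i$ are Turing incomparable and $\dom(h)\nlem\{p_i\}$. Finally, $\id_{S_{p_i}}\lew f$ is finite over $h$. Hence $\dom(h)\lem S_{p_i}$ by Lemma~\ref{lem:successor}.

$(3)\Rightarrow(1)$: Let $h\lew g\lew f$. By distributivity,
\[ g\eqw h\sqcup(g\sqcap\id_{p_1})\sqcup\dots\sqcup(g\sqcap\id_{p_n}). \]
By (F2), each $g\sqcap\id_{p_i}$ is either equivalent to $\id_{p_i}$ or reducible to $\id_{S_{p_i}}$, and hence to $h$. So $g$ is equivalent to $h_I:=h\sqcup\bigsqcup_{i\in I}\id_{p_i}$ for some $I\subseteq\{1,\dots,n\}$. By (F3), $\id_{p_j}\lew h_I$ iff $j\in I$. Therefore $I\mapsto h_I$ is an isomorphism from the power set of $\{1,\dots,n\}$ onto $[h,f]$.
\end{proof}

\subsection{Decoding mass problems}

We first interpret third-order arithmetic in $\M$, coding sets by means of a Turing antichain as in \cite{LNS,Shafer}. By (F5), there is an arithmetical map $\gamma\colon\Baire\to\Baire$ that sends distinct reals to Turing incomparable reals. The degree of $\{\gamma(x)\}$ \emph{codes the real} $x$. The degree of a mass problem $A$ \emph{codes the set} $\{x: A\lem\{\gamma(x)\}\}$. Every set $X\subseteq\Baire$ has a code, namely the degree of $\gamma[X]$.

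By Theorem~\ref{thm:turing} and the definability of the singleton degrees, the set of codes for reals is first-order definable in $\M$. So is every second-order definable relation between the coded reals, and membership in a coded set is expressed by $\lem$. Hence every formula of third-order arithmetic translates into a first-order formula about codes. Sequences of reals, sequences of sets, and problems are represented by reals and sets in the usual way.

Consider a family of mass problems $A_i$, indexed by reals or sets and definable in third-order arithmetic. We call it \emph{decodable} if the relation ``$\mathbf{c}$ codes $i$ and $\mathbf{a}$ is the degree of $A_i$'' is first-order definable in $\M$. To prove decodability, it suffices to single out the degree of $A_i$, uniformly in $i$, by a condition built from:
\begin{itemize}
\item the order $\lem$ and quantifiers over degrees;
\item formulas and quantifiers of third-order arithmetic;
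\item the degrees of members of families already known to be decodable.
\end{itemize}
In such a condition, a reducibility between two explicitly named sets counts as a formula of third-order arithmetic.

Singletons are decodable by Theorem~\ref{thm:turing}. Next, let $U\subseteq\Baire$ be closed upward under $\leT$. Then $U$ has the least degree among the $X$ such that $X\lem\{p\}$ implies $p\in U$ for all $p$, because any such $X$ is a subset of $U$. So upward closed sets are decodable. We will reach all mass problems in four further steps.

A \emph{frame} is a sequence $\mathbf{t}=(t_n)_{n\in\N}$ of reals such that, with $Z:=t_0\oplus t_1$, we have $t_n<_{\mathrm T}Z$ for all $n$ and $t_n\oplus t_m\equiv_{\mathrm T}Z$ for all $n\neq m$. Fix a frame. A real is \emph{mixed} if it computes $Z$. A real \emph{has index} $n$ if it computes $t_n$ and is not mixed; it then computes no other $t_m$. For $I\subseteq\N$, let $U_I$ be the upward closed set of reals that are mixed or have an index in $I$.

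For a sequence $P=(P_n)_{n\in\N}$ of subsets of $\Cantor$, put
\[ T(P):=\{n\cat\pair{y,r}: y\in\Cantor,\ t_n\leT r,\text{ and } (y\in P_n\text{ or $r$ is mixed})\}. \]
Call $P$ \emph{admissible} if every $P_n$ contains a computable point. For a sequence $\mathbf{y}=(y_n)_{n\in\N}$ in $\Cantor$, we write $T(\mathbf{y})$ for $T((\{y_n\})_{n\in\N})$.

We probe a mass problem by asking it for single bits of $\mathbf{y}$. If $Y\in(\N\times\{0,1\})^\N$ and $Y(n)=(k,i)$, let $b_n(Y):=y_n(k)+i \bmod 2$. We say that $X$ \emph{passes the tests for} $\mathbf{y}$ if
\begin{enumerate}
\item[(a)] $U_{\{n\}}\wedge U_{\N\setminus\{n\}}\lem X$ for every $n$, and
\item[(b)] $U_{\{n:\,b_n(Y)=0\}}\wedge U_{\{n:\,b_n(Y)=1\}}\lem X\vee\{Y\}$ for every $Y$.
\end{enumerate}
These conditions involve only singletons and upward closed sets. The following lemma therefore shows that $T(P)$ is decodable from $\mathbf{t}$ and $P$ when $P$ is admissible.

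\begin{lemma}\label{lem:tests}
If $P$ is admissible, then $T(P)$ is the greatest lower bound of the mass problems that pass the tests for some $\mathbf{y}\in\prod_nP_n$.
\end{lemma}

\begin{proof}
Fix computable points $w_n\in P_n$, and let $\mathbf{w}=(w_n)_{n\in\N}$.

First, $T(\mathbf{y})$ passes the tests for $\mathbf{y}$. Given $m\cat\pair{y,r}\in T(\mathbf{y})$, we output $r$ on the appropriate side of the meet. In (a), the side is determined by whether $m=n$. In (b), we use the side $y(k)+i\bmod2$, where $Y(m)=(k,i)$. This is correct if $y=y_m$; otherwise $r$ is mixed and belongs to both sides.

Second, suppose that $X\lem T(\mathbf{y})$ for all $\mathbf{y}\in\prod_nP_n$. We show that $X\lem T(P)$. If not, then each $\Phi_e$ fails to map some elements $n\cat\pair{y,r}$ of $T(P)$ into $X$, with $n$ arbitrarily large. For otherwise we could treat the finitely many remaining $n$ by replacing $y$ with $w_n$ and applying a reduction $X\lem T(\mathbf{w})$. Choose one such element $n_e\cat\pair{y^e,r^e}$ for each $e$, with $n_0<n_1<\cdots$. Choose $\mathbf{y}\in\prod_nP_n$ with $y_{n_e}=y^e$ whenever $y^e\in P_{n_e}$. All the chosen elements lie in $T(\mathbf{y})$, so $X\nlem T(\mathbf{y})$, a contradiction. Together with the first step, this shows that every lower bound of our family reduces to $T(P)$.

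It remains to show that $T(P)\lem X$ whenever $X$ passes the tests for some $\mathbf{y}\in\prod_nP_n$. If this fails for $X$, it fails for a countable subset of $X$, which also passes the tests. So we may assume that $X$ is countable. By (a), every $d\in X$ is mixed or has an index.

By (F4), for comeager many $Y$, the real $d\oplus Y$ has the same index as $d$ for every $d\in X$ that is not mixed. By the Baire category theorem, there are a functional $\Phi$ and a string $\sigma$ such that the set $G$ of those $Y$ that have this property and for which $\Phi$ witnesses (b) is dense above $\sigma$. Let $N:=|\sigma|$. For $d\in X$ and a string $\tau\supseteq\sigma$, let $v(d,\tau)$ be the first output of $\Phi$ on $d$ and $\tau$, if it is defined. Since $G$ is dense above $\sigma$, this value is $0$ or $1$, and:
\begin{itemize}
\item Every $\tau\supseteq\sigma$ has an extension $\tau'$ with $v(d,\tau')$ defined.
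\item If $d$ has index $n$ and $v(d,\tau)$ is defined, then $n<|\tau|$ and $v(d,\tau)=b_n(\tau)$.
\end{itemize}
For the second point, let $Y\in G$ extend $\tau$. As $d\oplus Y$ has index $n$, it computes no element of the side of the meet that omits $n$. Thus $v(d,\tau)=b_n(Y)$. If $n\ge|\tau|$, both values of $b_n(Y)$ would occur among such $Y$.

We now compute an element of $T(P)$ from $d\in X$. Run the reductions in (a) for all $n<N$. If one of them selects $U_{\{n\}}$, then $t_n\leT d$, and we output $n\cat\pair{w_n,d}$. Otherwise $d$ is mixed or has an index $\ge N$, and we proceed as follows.

Find $\tau\supseteq\sigma$ with $v(d,\tau)$ defined, and let $L:=|\tau|$. Let $\rho$ be $\sigma$ followed by $L-N$ copies of $(0,0)$. For $N\le m<L$, let $\rho_m$ be $\rho$ with entry $m$ changed to $(0,1)$. For each of these strings, find an extension on which $v(d,\cdot)$ is defined. Let $n$ be the least $m$ for which the values found for $\rho_m$ and $\rho$ differ, and let $n:=N$ if there is no such $m$. If $d$ has an index, then this index is $n$.

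Finally, for each $k$, find $\tau\supseteq\sigma$ with $\tau(n)=(k,0)$ and $v(d,\tau)$ defined, and let $y(k):=v(d,\tau)$. All searches terminate, and we output $n\cat\pair{y,d}$. If $d$ has an index, then $y=y_n\in P_n$. If $d$ is mixed, then the output lies in $T(P)$ whatever $n$ and $y$ are.
\end{proof}

Call a mass problem \emph{discrete} if it has the form $\{n\cat a_n: n\in\N\}$. Such a set is closed. We next decode the discrete set $B_{\mathbf t}:=\{n\cat t_n:n\in\N\}$ of a frame. Let $T_0$ denote $T(P)$ for the constant sequence $P_n=\Cantor$.

\begin{lemma}\label{lem:frame}
$B_{\mathbf t}$ has the greatest degree among the $X$ such that $X\lem\{t_n\}$ for all $n$ and, for every admissible $P$,
\[ T(P)\lem X\vee T_0\ \Longrightarrow\ T(P)\lem B_{\mathbf t}. \]
\end{lemma}

\begin{proof}
Since $T_0\lem B_{\mathbf t}$, the set $B_{\mathbf t}$ has these properties. Now suppose that $X\lem\{t_n\}$ for all $n$, but $X\nlem B_{\mathbf t}$. Replacing $X$ by an equivalent set, we may assume that $X\subseteq\Cantor$.

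For each $e$, there are infinitely many $n$ such that $\Phi_e(n\cat t_n)$ is not of the form $m\cat\pair{1\cat x,r}$ with $x\in X$. Otherwise we would obtain $X\lem B_{\mathbf t}$, using $X\lem\{t_n\}$ for the finitely many exceptions. Choose such an $n_e$ for each $e$, with $n_0<n_1<\cdots$. Then choose $w_n\in\{0^\N,1^\N\}$ so that $\Phi_e(n_e\cat t_{n_e})$ is not of the form $m\cat\pair{0\cat w_{n_e},r}$ either.

The sequence $P_n:=1\cat X\cup\{0\cat w_n\}$ is admissible. Mapping $x\in X$ and $n\cat\pair{y,r}\in T_0$ to $n\cat\pair{1\cat x,r}$ shows that $T(P)\lem X\vee T_0$. On the other hand, if $m\cat\pair{y,r}\in T(P)$ is computable from $t_n$, then $r$ is not mixed and $m=n$, so $y\in P_n$. Hence $\Phi_e(n_e\cat t_{n_e})\notin T(P)$ for every $e$, and $T(P)\nlem B_{\mathbf t}$.
\end{proof}

To pass from frames to arbitrary discrete sets, we need the familiar fact that a dense set of oracles gives no help in finding a point of a closed set.

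\begin{lemma}\label{lem:closed}
For every functional $\Phi$ there is a functional $\Phi^*$ with the following property. If $A$ is closed and $\{u:\Phi(x,u)\in A\}$ is dense, then $\Phi^*(x)\in A$.
\end{lemma}

\begin{proof}
Given $x$, search for strings $\tau_0\subseteq\tau_1\subseteq\cdots$ such that $\Phi(x,\tau_k)$ has length at least $k$, and output the union of these values. By density, every search terminates, and every $\Phi(x,\tau_k)$ is an initial segment of an element of $A$. Since $A$ is closed, the output belongs to $A$.
\end{proof}

\begin{lemma}\label{lem:discrete}
A discrete set $A$ has the least degree among the $X$ such that, for every frame $\mathbf t$,
\[ X\lem B_{\mathbf t}\ \Longrightarrow\ A\lem B_{\mathbf t}. \]
\end{lemma}

\begin{proof}
Clearly $A$ has this property. Suppose that $A\nlem X$. For every $e$, there are $x_e\in X$ and a string $\sigma_e$ such that
\[ \Phi_e(e\cat\pair{x_e,u})\notin A\qquad\text{for all } u\supseteq\sigma_e, \]
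since otherwise Lemma~\ref{lem:closed} would give $A\lem X$.

We build a frame by linear secret sharing \cite{Shamir}, identifying $\mathbb{Z}^\N$ with $\Baire$ coordinatewise. Let $b\in\Cantor$ be the Turing jump of $\bigoplus_ex_e$. Each map $a\mapsto a+eb$ is a homeomorphism of $\mathbb{Z}^\N$. So by (F4) there is $a\in\mathbb{Z}^\N$ such that $b\nleT x_e\oplus(a+eb)$ for all $e$. Put
\[ t_e:=\pair{x_e,\ \sigma_e\cat(a+eb)}. \]
Each $t_e$ is strictly Turing below $a\oplus b$, and any two of them together compute $a\oplus b$. Thus $\mathbf t$ is a frame. We have $X\lem B_{\mathbf t}$ by projection, while $\Phi_e(e\cat t_e)\notin A$ for every $e$.
\end{proof}

\begin{lemma}\label{lem:all}
Every mass problem $X$ is the greatest lower bound of the discrete sets $A$ with $X\lem A$. Hence the family of all mass problems is decodable.
\end{lemma}

\begin{proof}
If $X'\nlem X$, choose $a_e\in X$ with $\Phi_e(e\cat a_e)\notin X'$ for each $e$. Then $A:=\{e\cat a_e:e\in\N\}$ satisfies $X\lem A$ and $X'\nlem A$. This proves the first statement. Lemmas~\ref{lem:tests}, \ref{lem:frame}, and~\ref{lem:discrete} show in turn that the sets $T(P)$, the sets $B_{\mathbf t}$, and the discrete sets are decodable, so the second statement follows.
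\end{proof}

\subsection{Decoding problems}

By (F1) and Theorem~\ref{thm:source}(3), our interpretation of third-order arithmetic can be carried out in $(\W,\lew)$. We use the word \emph{decodable} for families of problems in the same way as before. By Lemma~\ref{lem:all}, the problems $\id_A$ are decodable.

\begin{lemma}\label{lem:order}
In $(\W,\lew)$, the degree of $g\times\id_A$ is first-order definable from the degree of $g$ and a code for $A$. Moreover, the problems $c_A$ and $c_A\times\id_B$ are decodable.
\end{lemma}

\begin{proof}
By (F1), $k\sqcap\id\lew\id_A$ iff $A\lem\dom(k)$. It follows that $g\times\id_A$ is the greatest $k\lew g$ with $k\sqcap\id\lew\id_A$. Next, let $A\neq\emptyset$. Both $g\lew c_A$ and $g\times\id_A\lew\id$ say that a solution can be computed uniformly from an instance of $g$ and any element of $A$. So $c_A$ is the greatest $g$ with $g\times\id_A\lew\id$. Combining the two definitions gives $c_A\times\id_B$.
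\end{proof}

Call a problem \emph{discrete} if its domain and all its solution sets are discrete. For a real $u$, let $D_u:=\{\sigma\cat u:\sigma\in\N^{<\N}\}$. This set is dense and closed under adding finite prefixes. The next lemma is the only place where the order alone does not suffice for our argument.

\begin{lemma}\label{lem:problem}
A discrete problem $F$ has the least degree among the $g$ such that:
\begin{enumerate}
\item[(i)] for all $A\neq\emptyset$ and $B$, if $c_A\times\id_B\lew F$, then $c_A\times\id_B\lew g$;
\item[(ii)] for all reals $u$ and problems $k$, if $k\times\id_{D_u}\lew g$, then $k\lew g\times c_{D_u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The problem $F$ trivially satisfies (i). For (ii), let $\Phi,\Psi$ witness $k\times\id_{D_u}\lew F$. Given $p\in\dom(k)$, search for a string $\tau$ such that $\Phi(p,\tau)$ has a first output $n$. For every $v\in D_u$, the real $\Phi(p,\tau\cat v)$ is the unique instance $x$ of $F$ that begins with $n$. By Lemma~\ref{lem:closed}, we can compute $x$ uniformly from $p$. From any $q\in F(x)$ and $v\in D_u$, we then obtain a solution in $k(p)$ as the first component of $\Psi(\pair{p,\tau\cat v},q)$. Hence $k\lew F\times c_{D_u}$.

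Now let $g$ satisfy (i) and (ii). We claim that $F\times\id_{D_u}\lew g$ for some $u$. Suppose not, and fix an uncountable set $V$ of reals such that the sets $D_u$, for $u\in V$, are pairwise disjoint. By ($\dagger$), for all $e\in\N$ and $u\in V$ there are $p(e,u)\in\dom(F)$ and $v(e,u)\in D_u$ such that pair $e$ does not solve
\[ \{\pair{v',a}: v'\in\Baire,\ a\in F(p(e,u))\} \]
at $e\cat\pair{p(e,u),v(e,u)}$ using $g$. If this failure is witnessed by an output $\pair{v',a}$ of $\Psi_e$ with $a\notin F(p(e,u))$, fix such an output and let $o(e,u):=v'$. Otherwise let $o(e,u):=0^\N$.

We choose $u_e\in V$ so that
\[ o(e,u_e)\neq v(m,u_m)\qquad\text{for all } m\neq e. \tag{$*$} \]
For each $e$, take an uncountable $V_e\subseteq V$ on which $o(e,\cdot)$ is constant or injective. Let $K$ be the countable set of the constant values that arise. Recursively choose $u_e\in V_e$ with
\[ v(e,u_e)\notin K\cup\{o(m,u_m):m<e\} \]
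and, in the injective case, with $o(e,u_e)\notin\{v(m,u_m):m<e\}$. Since $v(e,\cdot)$ is injective, these requirements exclude only countably many elements of $V_e$. They imply ($*$).

Write $p_e:=p(e,u_e)$ and $v_e:=v(e,u_e)$, and put
\[ A:=\{\pair{v_m,a}: m\in\N,\ a\in F(p_m)\},\qquad B:=\{e\cat\pair{p_e,v_e}: e\in\N\}. \]
Let $H$ be the problem with domain $B$ and constant solution set $A$, so that $H\eqw c_A\times\id_B$. Then $H\lew F$: on $e\cat\pair{p_e,v_e}$, obtain $a\in F(p_e)$ and output $\pair{v_e,a}$. By (i), some pair $e$ reduces $H$ to $g$.

Consider the instance $e\cat\pair{p_e,v_e}$. Since pair $e$ is a reduction, the failure that we chose there must be witnessed by an output $\pair{o(e,u_e),a}$ with $a\notin F(p_e)$, and this output lies in $A$. So $o(e,u_e)=v_m$ and $a\in F(p_m)$ for some $m$, and necessarily $m\neq e$. This contradicts ($*$) and proves the claim.

By the claim and (ii), $F\lew g\times c_{D_u}$. The backward functional of this reduction produces an element of the closed set $F(p)$ from $p$, a solution for $g$, and any element of the dense set $D_u$. Lemma~\ref{lem:closed} removes the last argument, so $F\lew g$.
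\end{proof}

\begin{lemma}\label{lem:generate}
A problem with discrete domain is the greatest lower bound of the discrete problems above it. Every problem is the least upper bound of the problems with discrete domain below it.
\end{lemma}

\begin{proof}
Let $\dom(f)=\{n\cat x_n:n\in\N\}$ and $k\nlew f$. For each $e$, the functionals $\Phi_e$ and $(p,q)\mapsto\Psi_e(p,e\cat q)$ fail to reduce $k$ to $f$, say at $p_e\in\dom(k)$. If $\Phi_e(p_e)=n\cat x_n$ for some $n$, choose $a_{n,e}\in f(n\cat x_n)$ with $\Psi_e(p_e,e\cat a_{n,e})\notin k(p_e)$. Choose all other $a_{n,m}\in f(n\cat x_n)$ arbitrarily. The discrete problem
\[ F(n\cat x_n):=\{m\cat a_{n,m}:m\in\N\} \]
satisfies $f\lew F$ and $k\nlew F$.

For the second statement, let $f\nlew g$. By ($\dagger$), there are $p_e\in\dom(f)$ such that pair $e$ does not solve $f(p_e)$ at $e\cat p_e$ using $g$. The problem $e\cat p_e\mapsto f(p_e)$ has discrete domain, and it reduces to $f$ but not to $g$.
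\end{proof}

We can now assemble the second main theorem.

\begin{thmtwo}\leavevmode
\begin{enumerate}
\item The first-order definable relations of $(\M,\lem)$ are exactly the third-order definable ones, and $(\M,\lem)$ is rigid. Hence every third-order definable relation on the degrees below $\id$ is first-order definable in $(\W,\lew)$, and every automorphism of $(\W,\lew)$ fixes each of these degrees.
\item The first-order definable relations of $(\W,\lew,\times)$ are exactly the third-order definable ones, and $(\W,\lew,\times)$ is rigid. The same holds with $\star$ in place of $\times$.
\end{enumerate}
\end{thmtwo}

\begin{proof}
The reducibilities and the two products are third-order definable, so every first-order definable relation is third-order definable.

(1) By Lemma~\ref{lem:all}, all mass problems are decodable. A third-order definable relation $R$ holds of $\mathbf{a}_1,\dots,\mathbf{a}_n$ iff there are codes for sets $A_1,\dots,A_n$ of these degrees that satisfy the translation of $R$. This is a first-order condition.

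An automorphism of $\M$ induces an automorphism of the interpreted model of third-order arithmetic, and that model is rigid. So it sends each code for a set $A$ to a code for $A$, and therefore it fixes the degree of $A$. The statements about $\W$ follow from (F1) and Theorem~\ref{thm:source}(3).

(2) By Lemma~\ref{lem:order}, conditions (i) and (ii) of Lemma~\ref{lem:problem} can be expressed in $(\W,\lew,\times)$, given a code for $F$. So discrete problems are decodable. By Lemma~\ref{lem:generate}, so are the problems with discrete domain, and then all problems. We conclude as in (1).

The only use of $\times$ that is not covered by Lemma~\ref{lem:order} is the term $g\times c_{D_u}$. For every nonempty $A$ we have $g\times c_A\eqw c_A\star g$, because the instance given to $c_A$ carries no information. Hence $\star$ can replace $\times$.
\end{proof}

Each step of the decoding characterizes a degree in terms of the order (or the product) and of degrees obtained earlier. An automorphism that fixes the earlier degrees thus fixes the new one, which justifies the statement about automorphisms made without Theorem~\ref{thm:turing} in the introduction.

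A problem with a single instance $p$ is equivalent to some $c_A\times\id_p$. By Lemma~\ref{lem:order} and (F3), every automorphism of $(\W,\lew)$ therefore also fixes the degrees of all problems with finite domain. We have not been able to decide whether $(\W,\lew)$ itself is rigid. By Theorem~\ref{thm:definability}(2), it is rigid if and only if every automorphism preserves $\times$.

\end{document}
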